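\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Domain walls on dislocations fix the transition temperature
and the second length scale of an Ising crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dislocations nucleate tubes of the ordered phase above the Curie point
of the perfect crystal. We determine rigorously, with all thermal
fluctuations included, when these tubes produce long--range order in a
three--dimensional Ising model with random dislocations, in the limit
of thick tubes and low density $n_d$. For long dislocations the
transition occurs when the free energy of a domain wall across one
tube, an explicit integral of the bulk surface tension, equals
$k_BT\ln(1/n_d)$. The shift of $T_c$ is therefore far larger than the
shift of order $n_d^{1/2}$ in the percolation scenario, and percolation
of the nuclei is not sufficient for order. We also obtain the
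amplitude, profile and range of a second component of the correlation
function, which coexists with the bulk component.
\end{abstract}

\maketitle

Scaling theory associates one diverging length with a continuous phase
transition (PT). Near many structural and magnetic PTs, however, the
critical scattering shows both a broad and a narrow line \cite{Cow}.

Altarelli et al.\ \cite{ANP} attributed the narrow line to the
Weinrib--Halperin fixed point \cite{WH} in a damaged surface layer.
Korzhenevskii, Herrmanns and Heuer (KHH) \cite{KHH} argued instead that
dislocations create an inhomogeneous ground state made of ordered
nuclei, and that the PT takes place when these nuclei percolate. Both
lengths then belong to the same volume.

Nucleation on a dislocation had been studied before \cite{NS,DK}. A
nucleus is one--dimensional, so order requires coherence between the
nodes of the network of nuclei \cite{DK,She,Ton}. For a two--component
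order parameter Toner \cite{Ton} integrated the local stiffness over
the cross section of a nucleus and estimated that the shift of $T_c$ is
a power of the dislocation spacing; see also Ref.~\cite{Gos}. Other
studies start from a prescribed network of spins \cite{MWT,MVD}. These
works rely on mean field theory, scaling arguments or effective models.
We know of no controlled derivation of $T_c$, or of the second length,
from a spin model in the strain field of random dislocations.

In this Letter we give such a derivation for a scalar order parameter.
The qualitative picture of coherence along a network is that of
Refs.~\cite{DK,She,Ton}. What we add is the asymptotically exact phase
boundary and the second component of the correlations, with proofs.
They confirm the coexistence of two lengths proposed by KHH, but change
both the location and the mechanism of the PT.

Let us first recall the percolation estimate. Dislocations with spacing
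$r_d=n_d^{-1/2}$ and length $L$ shift the local Curie temperature by a
typical relative amount
\begin{equation}
\label{tau1}
\tau_1\propto[n_d\ln(L/r_d)]^{1/2}.
\end{equation}
Locally ordered regions fill a finite fraction of the volume only for
$\tau=(T-T_0)/T_0\lesssim\tau_1$, where $T_0$ is the Curie point of the
perfect crystal, and KHH place the PT there. They neglect domain walls
(DWs) at small $n_d$ because one wall costs much more than $k_BT$. But
a wall can sit anywhere along a nucleus, and this entropy grows as
$n_d$ decreases.

We consider spins $S_{\bf r}=\pm1$ on $\mathbb Z^3$ with the reduced
nearest neighbor couplings
\begin{equation}
K_e=J(\epsilon({\bf r}_e))/T,
\end{equation}
where $\epsilon({\bf r}_e)$ is the dilatation at the midpoint of the
bond $e$. The function $J$ is continuous, strictly increasing and lies
between two positive constants, and $J'(0)>0$. With $K_c$ the critical
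coupling, $T_0=J(0)/K_c$. We take $T_0<T<T_\infty=J(\infty)/K_c$.

An integer $B$ sets the strength of the dislocations and the distance
between their cores. They run on \emph{tracks}: the lines parallel to
axis $i$ with $r_{i+1}\in2B\mathbb Z$ and $r_{i+2}\in2B\mathbb Z+B$
(indices modulo 3). Distinct tracks are at least $B$ apart. Each track
carries segments of length $L$, whose starting points form a Poisson
process of intensity $4B^2n_d/3L$. The line length per volume is then
$n_d$. Each segment $\gamma$ has an independent unit vector
${\bf e}_\gamma$, uniform among the four lattice directions normal to
it. The strain is $\epsilon=\sum_\gamma\epsilon_\gamma$, with the edge
dislocation field
\begin{equation}
\epsilon_\gamma({\bf r})=B\,{\bf e}_\gamma\cdot{\bf r}_\perp/r_\perp^2
\end{equation}
if ${\bf r}$ projects onto $\gamma$ and $0<r_\perp\le L$, and
$\epsilon_\gamma=0$ otherwise. By ergodicity and monotonicity in $T$,
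the model has a nonrandom $T_c$.

At the transverse position $B{\bf y}$, a single dislocation produces
the coupling $K({\bf y})=J(\cos\vartheta/|{\bf y}|)/T$, where
$\vartheta$ is measured from ${\bf e}_\gamma$. Its nucleus $\{K>K_c\}$
is a tube of diameter $R=B/\epsilon_T$, where $J(\epsilon_T)=K_cT$. Let
$\sigma(K)$ be the reduced surface tension of the homogeneous model for
a wall normal to an axis, and $m(K)$ its spontaneous magnetization. The
central quantity is
\begin{equation}
\label{Sigma}
\Sigma(T)=\int\!\sigma(K({\bf y}))\,d^2y
=\frac\pi2\int_0^\infty\!\sigma\Big(\frac{J(s)}T\Big)\frac{ds}{s^3}.
\end{equation}
The second form holds because $\{\cos\vartheta/|{\bf y}|>s\}$ is a disc
of diameter $1/s$.

The function $\sigma$ is monotone, vanishes for $K<K_c$ \cite{BLP}, and
obeys $d\sigma/dK\ge2m^2$ \cite{LP}, where $m^2\ge c(K-K_c)$ just above
$K_c$ \cite{ABF}. Monotonicity makes $\sigma(K({\bf y}))$ and
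$m(K({\bf y}))$ continuous at almost every ${\bf y}$. It follows that
$\Sigma$ is continuous and decreases strictly from $\infty$ at $T_0$ to
$0$ at $T_\infty$.

We take the limit in which $R$ is much larger than the bulk correlation
length $r_c$:
\begin{equation}
\label{limit}
B\to\infty,\qquad n_d=e^{-\kappa B^2},\qquad L=e^{\lambda B^2},
\end{equation}
with $T$ and $\kappa,\lambda>0$ fixed. We prove three statements.

(I) \emph{If $\kappa<\min(\lambda,\Sigma(T))$, then for large $B$ there
is almost surely a spontaneous magnetization. If
$\kappa>\min(\lambda,\Sigma(T))$ and $\lambda<2\kappa$, there is none.
In particular, for $\kappa<\lambda<2\kappa$, $T_c$ converges to the
unique solution of}
\begin{equation}
\label{Tc}
B^2\,\Sigma(T_c)=\ln(1/n_d).
\end{equation}

(II) \emph{If $\kappa<\lambda$ and $\epsilon_T<4$, then for large $B$
the bonds with $K_e>K_c$ almost surely percolate.} By (I), the crystal
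is nevertheless paramagnetic if $\Sigma(T)<\kappa$ and
$\lambda<2\kappa$.

(III) \emph{Let $\Sigma(T)<\kappa<\lambda<2\kappa$, and let
$G({\bf r})$ be $\langle S_0S_{\bf r}\rangle$ averaged over the
disorder and the position of the origin. For fixed ${\bf r}$, $G$ tends
to the correlation function of the perfect crystal. For
${\bf r}=(B{\bf u},e^{sB^2})$, rounded to a site, with
${\bf u}\in\mathbb R^2$ and $s>0$,}
\begin{equation}
\label{G}
\frac{3G({\bf r})}{n_dB^2}\to
\begin{cases}
\overline{\int m_{\bf y}\,m_{{\bf y}+{\bf u}}\,d^2y}, & s<\Sigma(T),\\
0, & s>\Sigma(T).
\end{cases}
\end{equation}
\emph{Here $m_{\bf y}=m(K({\bf y}))$, and the bar averages over the
four directions of ${\bf e}_\gamma$.}

The proofs use the random cluster representation \cite{Gri}. There
$\langle S_0S_{\bf r}\rangle$ is the probability that $0$ and ${\bf r}$
are joined by open bonds, and order means that there is an infinite
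cluster. We write $\phi^0_V$ and $\phi^1_V$ for the free and wired
measures in $V$, $\phi$ for the infinite volume measure, and
$\Lambda_w$ for the cube of radius $w$. Distances are taken in the
maximum norm, roundings are suppressed, and $c,C$ do not depend on $B$.

These measures increase with the couplings and obey the FKG inequality.
Conditioned on the exterior of $V$, they lie between $\phi^0_V$ and
$\phi^1_V$. Closing $k$ prescribed bonds changes probabilities by a
factor of at most $e^{Ck}$. The surface tension is given by
\begin{equation}
\label{sig}
\phi^1_\Lambda(\partial^+\nleftrightarrow\partial^-)
=e^{-[\sigma(K)+o(1)]\ell^2},
\end{equation}
where $\partial^\pm$ are the upper and lower halves of the boundary of
a cube $\Lambda$ of side $\ell$. We need three further facts about the
homogeneous model.

(F1) For $K<K_c$,
$\phi^1_{\Lambda_w}(0\leftrightarrow\partial\Lambda_w)\le e^{-cw}$
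\cite{DRT}.

(F2) Call a block $z+\Lambda_k$, $z\in k\mathbb Z^3$, \emph{good} if it
has a cluster that touches all its faces and contains every open path
of diameter $k$ in the block. For $K>K_c$ this has probability at least
$1-e^{-ck}$, whatever the configuration outside $z+\Lambda_{2k}$
\cite{Pis,Bod,DGR}. The clusters of neighboring good blocks are
connected, and every path of diameter $k$ lies in some block.

(F3) For $K>K_c$, the probabilities that a central bond is open under
$\phi^1_{\Lambda_w}$ and $\phi^0_{\Lambda_w}$ differ by less than any
power of $1/w$ (Proposition 1.5 of Ref.~\cite{DGR}).

We also use sprinkling. Let $\omega'$ be the configuration with all
couplings lowered by a small $\eta$, and let $\zeta$ open bonds
independently with probability $(1-e^{-2\eta})/2$. Then the true
configuration $\omega$ dominates $\omega'\cup\zeta$. Indeed, given all
other bonds, a bond is closed with probability $e^{-2K}$ or
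$2/(1+e^{2K})$. Raising $K$ by $\eta$ multiplies either number by at
most $(1+e^{-2\eta})/2$, so the heat bath dynamics can be coupled
monotonically.

We start with two auxiliary estimates for a homogeneous coupling
$K>K_c$ and large $\ell$. The first follows Alexander \cite{Ale}.

(A) \emph{Let the event $E$ depend on a box $W$ with sides at most a
fixed power of $\ell$. Then its probability changes by a factor of at
most 4 under any change of boundary conditions at distance
$w=\ell^{1/2}$ from $W$.}

Let $\mathcal S$ be the shell at distances $w/3$ to $2w/3$ from $W$. By
(F3) and monotone coupling, the law of $\omega_{\mathcal S}$ changes by
$o(1)$ in total variation, whatever is prescribed in $W$ and beyond
distance $w$. By (F2) with $k=w/100$, with probability $1-o(1)$ at most
one cluster of $\omega_{\mathcal S}$ crosses the shell. In that case
the exterior creates no connections between interior sites, so the
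conditional probability of $E$ does not depend on the boundary
condition.

For two boundary conditions, with measures $P$ and $P'$, let
$\mathcal G$ be the set of such shell configurations with
$P'(\omega_{\mathcal S})\ge P(\omega_{\mathcal S})/2$. The total
variation bound gives $P(\mathcal G)\to1$, and then
$P(\mathcal G|E)\to1$. Hence
$P'(E)\ge P(E\cap\mathcal G)/2\ge P(E)/4$.

The second estimate is a form of the familiar law for the correlation
length of a bar \cite{PF}. We derive it by combining the minimal
section method \cite{Bod99} with a reflection argument of Kesten
\cite{Kes}.

(B) \emph{Let $h\ge\ell^4$ and $\ln h=o(\ell^2)$. In the free bar
$V=[0,\ell]^2\times[-\ell,h+\ell]$, the probability that no open path
joins the levels $0$ and $h$ is at most
$e^{-[\sigma(K)-o(1)]\ell^2}$.}

Consider first $W=[0,\ell]^2\times[0,H]$, with $\ell\le H\le\ell^5$,
under $\phi$. Let $X$ be the event that bottom and top are not joined
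in $W$. Divide space into cells of side $k=\ell^{1/10}$, and call a
cell irregular if some block within $10k$ of it is not good. By (F2)
and a union bound, $W$ has more than $\ell^2k^{-1/2}$ irregular cells
with probability at most $\exp(-c\ell^2k^{1/2})$, which is negligible.

Otherwise, averaging over $20k\le j\le\ell/k$ gives a bar
$W_j=[j,\ell-j]^2\times[0,H]$ whose side wall meets at most
$C\ell k^{3/2}$ irregular cells. This bound persists if wall cells
within $20k$ of the top or bottom are also declared irregular. The good
blocks around a regular wall cell carry one cluster. Label the cell $+$
if this cluster is joined to the bottom in $W$, and $-$ otherwise.
Regular cells within $2k$ of each other have equal labels. So there are
at most $C\ell k^{3/2}$ connected regions of constant label, and only
$e^{o(\ell^2)}$ possibilities for $j$, the irregular wall cells and the
labels.

Let $A^-$ consist of the top of $W_j$ and the wall sites in $-$ cells,
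and let $A^+$ be the rest of $\partial W_j$. Close the $o(\ell^2)$
bonds that touch irregular wall cells. On $X$, the resulting
configuration belongs to the event $E$ that $A^+$ and $A^-$ are not
joined in $W_j$. For a path joining them would have diameter larger
than $k$. It would thus belong to the cluster of each regular cell in
which it ends, contradicting the labels or $X$. Therefore, up to the
negligible term, $\phi(X)\le e^{o(\ell^2)}\max\phi(E)$, where the
maximum is over the above possibilities.

Now reflect $W_j$ in its side faces to fill a slab with $p^2$ copies.
The partitions $A^\pm$ agree on shared faces, so the reflected events
together forbid a vertical crossing of the slab. By FKG this has
probability at least $\phi(E)^{p^2}$. Center the slab in a wired cube
of side $p(\ell-2j)+4(p\ell)^{1/2}$, which costs at most a factor 4 by
(A). Close the bonds leaving the slab sideways, and those that cross
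the midplane outside it. These are $o(p^2)$ bonds as $p\to\infty$, and
$\partial^+$ is now separated from $\partial^-$. Equation~(\ref{sig})
gives $\phi(E)\le e^{-\sigma(\ell-2j)^2}$, and hence
$\phi(X)\le e^{-[\sigma-o(1)]\ell^2}$.

Finally, cover the levels $0$ to $h$ of $V$ by at most $h$ bars of
height $\ell^4$. Let them overlap by at least half their height and
stay at distance $\ell^{1/2}$ from $\partial V$. By (A), each obeys the
bound just proved. An overlap contains $c\ell^3$ well separated
horizontal sheets of blocks. Each sheet is entirely good with
conditional probability at least $1/2$, and then joins the crossings of
the two bars. All sheets fail with probability at most $2^{-c\ell^3}$.
Summing over the bars proves (B).

We turn to the dislocated crystal. Put $D=B^3$ and fix a small $\eta>0$
and a box whose side is a fixed multiple of $L$. Except with
probability $n_d^2$, the following hold throughout the box.

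(E1) At most $k_0$ segments come within $4D$ of any point, where $k_0$
depends only on $\kappa$ and $\lambda$.

(E2) At every bond, the segments farther away than $D$ contribute a
total strain of modulus at most $\eta$.

The number in (E1) is Poisson with mean at most $Cn_dD^2$, so a union
bound suffices. The strain $Y$ in (E2) is a Poisson sum of symmetric
terms bounded by $B^{-2}$, with variance $v\le Cn_dB^2\ln L$. Thus
$\overline{e^{DY}}\le\exp(D^2e^Bv)\to1$. So (E2) fails at a given bond
with probability at most $4e^{-\eta B^3}$, and there are only
$e^{CB^2}$ bonds.

Choose $\rho$ with $J(2k_0/\rho)/T<K_c$, and take $\eta<k_0/\rho$.
Couplings farther than $\rho B$ from all segments are then uniformly
subcritical.

A portion of a segment is \emph{clean} if no other segment, and neither
of its own ends, comes within $4D$ of it. Within $2D$ of a clean
portion, $|\epsilon-\epsilon_\gamma|\le2\eta$. A \emph{cut} is a cube
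of radius $D$, centered on the segment, that no open path crosses
lengthwise. A \emph{window} is a portion of length $2h$, where
$h=\exp(B^{3/2})$. It is \emph{crossed} if an $\omega'$--open path runs
from end to end within $\rho B$ of the segment. For $\delta>0$, $\eta$
small enough and $B$ large, the following bounds hold whatever the
configuration beyond distance $2D$ from the portion concerned.

(C1) \emph{A cube on a clean portion is a cut with probability at least
$e^{-(\Sigma+\delta)B^2}$.}

(C2) \emph{A clean window fails to be crossed with probability at most
$e^{-(\Sigma-\delta)B^2}$.}

(C3) \emph{If a window is clean except for perpendicular segments, it
fails to be crossed with probability at most $e^{-c_0B^2}$, where
$c_0>0$ does not depend on $\delta$.}

For (C1), tile the cross section within $2\rho B$ of the segment by
squares of side $\theta B$, and center a cube of that side on each. Let
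$K_i^+$ be the largest coupling allowed in cube $i$. By (\ref{sig}) and
FKG, $\partial^+\nleftrightarrow\partial^-$ holds in all these cubes
with probability at least
$\exp[-B^2\sum_i\theta^2\sigma(K_i^+)-o(B^2)]$. The sum tends to
$\Sigma$ as $\theta,\eta\to0$. By (F1), with probability $1-o(1)$ no
site of the large cube farther than $2\rho B$ from the segment is
connected to distance $\rho B/2$. This event is also decreasing, and
together the events produce a cut.

For (C2), erect disjoint bars on the squares within $\rho B$. Let
$K_i^-$ be the smallest coupling allowed for $\omega'$ in bar $i$. The
window fails only if all bars fail, and $\omega'$ dominates the product
of their free measures. By (B), the probability is at most
$\exp[-B^2\sum_i\theta^2\sigma(K_i^-)+o(B^2)]$, and this sum also tends
to $\Sigma$.

For (C3), use the single \emph{core bar} of side $\theta_0B$ centered
at $2\theta_0B{\bf e}_\gamma$. All other tracks are at least $B/2$
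away from it. By (E1) and (E2), the strain in it is at least
$1/(5\theta_0)-2k_0-1$. As $T<T_\infty$, a small $\theta_0$ makes the
whole bar supercritical, and (B) applies.

We can now prove the first half of (I). Let
$\kappa<\min(\lambda,\Sigma)$, and choose $\delta$ with
$4\delta<\min(\Sigma-\kappa,\lambda-\kappa,\kappa,c_0)$. We use only
tracks along axis 1 at height $B$ and along axis 2 at height $0$,
selected at a spacing $10D$. Divide the horizontal plane into squares
$Q$ of side $M=e^{(\kappa+\delta)B^2}\ll L$, and let $Q^*$ be the
concentric square of side $3M$.

A track \emph{serves} $Q$ if it passes over $Q$, one of its segments
spans $Q^*$, and no other parallel segment comes within $4D$ of that
portion. This has probability of order $B^2n_d$, independently for
different tracks. So does serving two adjacent squares. Chernoff bounds
show that, with probability $1-o(1)$, every square in a box of side
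$CL$ has three properties. It is served by $e^{[\delta+o(1)]B^2}$
tracks of each direction. It shares a serving track with each neighbor.
At most $e^{2\delta B^2}$ perpendicular segments come within $4D$ of
each serving portion. Fix such an arrangement, with (E1) and (E2).

On each track take the windows $[ih,(i+2)h]$. In each crossed window
select one path, by a rule that depends only on $\omega'$ in that
window. Call $Q$ \emph{coherent} if all windows that meet $Q$ on its
serving tracks are crossed, and their paths are all connected by
$\omega'\cup\zeta$ over $Q^*$. By (C2) and (C3), some window fails with
probability at most
\begin{equation}
e^{2\delta B^2}\big[Me^{-(\Sigma-\delta)B^2}
+Ce^{(2\delta-c_0)B^2}\big]\to0 .
\end{equation}

Two sites at distance $O(B)$ are joined by $\zeta$ with probability at
least $q=e^{-CB}$. Consecutive paths on a track both meet $h$ common
cross sections, so they stay unjoined with probability at most
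$(1-q)^h$. The paths of two perpendicular serving tracks come within
$O(B)$ at their crossing, and are joined there with probability at
least $q$, independently for different crossings. Two parallel serving
tracks therefore lack a common neighbor with probability at most
$\exp(-q^2e^{\delta B^2/2})$. Both bounds beat any factor $e^{CB^2}$.
Hence $Q$ is coherent with probability $1-o(1)$, conditionally on
everything outside $Q^*$. Adjacent coherent squares share a selected
path.

A Peierls argument now shows that, with probability $1-o(1)$, a square
of side $L$ is surrounded by a circuit of coherent squares inside the
concentric square of side $3L$. The circuits of adjacent large squares
intersect. Dislocations at distances beyond $CL$ are independent, so a
second Peierls argument gives an infinite cluster. This proves order.

Statement (II) follows from the same construction, now with
$4\delta<\min(\lambda-\kappa,\kappa)$. Keep only serving segments whose
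${\bf e}_\gamma$ points towards the other height. Their core bars have
$K_e>K_c$. At a crossing with no third segment within $4D$, the
vertical line between the two tracks meets both core bars and has
strain at least $B/t+B/(B-t)-\eta\ge4-\eta>\epsilon_T$, where $t$ is
the height. Only vertical segments can spoil a crossing, and each
spoils at most one. Their mean number per square is at most
$Cn_dD^2e^{3\delta B^2}$, so with probability $1-o(1)$ it is bounded by
a constant throughout the box. The core bars of each square are then
connected, and the second Peierls argument applies.

For the second half of (I), let $\lambda<2\kappa$ and
$\kappa>\min(\lambda,\Sigma)$. Put
$\ell_*=\min(L,e^{(\Sigma+2\delta)B^2})$, with $\delta$ so small that
\begin{equation}
\label{small}
n_d\ell_*\le e^{-cB^2},\qquad n_d^2L\le e^{-cB^2}.
\end{equation}
Link parallel segments that come within $4D$ of each other, and call
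the connected classes \emph{bundles}. A bundle is single or multiple
according to whether it has one or several members. Poisson bounds give
a constant $k_1$ with the following property. With probability $1-o(1)$
in a box of side $CL$, no bundle has more than $k_1$ members, and at
most $k_1$ segments come within $4D$ of any axis--parallel interval of
length $\ell_*$.

Two more properties then hold with probability $1-o(1)$, even with
wired boundary conditions. First, by (F1), every site of an open path
of diameter at least $D$ lies within $D$ of a segment. The failure
probability is at most $CL^3e^{-cD}$. Second, if $\ell_*<L$, every
interval of length $\ell_*$ on a single segment contains a cut. Indeed,
it contains $\ell_*/CD$ well separated clean cubes, so by (C1) it has
no cut with probability at most $\exp(-e^{\delta B^2}/CD)$. In either
case a path that stays within $D$ of a single segment advances by at
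most $2\ell_*$.

Suppose that an open path leads from $\Lambda_{L'}$ to
$\partial\Lambda_{2L'}$, where $L'=4Nk_1L$ and $N$ is a constant chosen
below. Follow it through the $D$--neighborhoods of the bundles. On
entering a single bundle, proceed to the first exit. On entering a
multiple bundle, jump to the last exit, so that it is never used again.
Consecutive bundles are perpendicular, since otherwise they would be
linked. Each neighborhood has diameter at most $2k_1L$, so at least $N$
distinct bundles occur. Let $\Gamma_1,\dots,\Gamma_N$ be the first $N$,
in order of appearance.

For $j\ge2$, the path reaches $\Gamma_{j+1}$ in one of two ways. It may
come from a multiple bundle, which must be $\Gamma_j$. Or it comes from
a single bundle among $\Gamma_1,\dots,\Gamma_j$, which it entered at a
crossing with another of these and followed for at most $2\ell_*$. Put
$(a_j,s_j)=(1,\ell_*)$ if $\Gamma_j$ is single, and $(a_j,s_j)=(2,L)$
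otherwise. In both cases $\Gamma_{j+1}$ comes within $3D$ of a bounded
number of intervals of length at most $Cs_j$, which are determined by
$\Gamma_1,\dots,\Gamma_j$.

The Poisson intensity of such a bundle is at most
$B^Cs_jn_d^{a_{j+1}}$. For $\Gamma_1$ and $\Gamma_2$ we use the bounds
$B^CL^2n_d^{a_1}$ and $B^CLn_d^{a_2}$. The bundles are disjoint, so the
intensities multiply (Mecke formula). For each choice of the $a_j$, the
mean number of sequences is therefore at most
\begin{equation}
B^CL^3\prod_{j=2}^{N-1}s_jn_d^{a_j}\le B^CL^3e^{-c(N-2)B^2},
\end{equation}
by (\ref{small}). This tends to zero if $N$ is large enough.

Thus the disorder averaged probability that $\Lambda_{L'}$ is joined to
$\partial\Lambda_{2L'}$, with wired boundary conditions on
$\Lambda_{3L'}$, tends to zero. For well separated boxes these upper
bounds multiply. A Peierls argument excludes an infinite cluster and
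completes the proof of (I).

It remains to prove (III). With probability $1-o(1)$, the strain within
$D$ of the origin is at most $\eta$ in modulus. Monotonicity and (F1)
then give the claim for fixed ${\bf r}$.

Next let $s>\Sigma$, and choose $\Sigma+2\delta<\min(s,\kappa)$. Up to
an error $o(n_d)$, a path from $0$ to ${\bf r}$ starts within $D$ of a
segment and stays within $D$ of segments while it is in
$\Lambda_{3\ell_*}$. The probability that there is such a segment, and
that a second one comes within $4D$ of it near this cube, is at most
$Cn_d^2D^3\ell_*=o(n_d)$. Otherwise the path is stopped by a cut, again
up to an error $o(n_d)$. This is the second line of (\ref{G}).

Finally let $s<\Sigma$. Two distinct segments come within $4D$ of the
pair $\{0,{\bf r}\}$ with probability $O(n_d^2D^4)$. Up to $o(n_d)$,
the correlation therefore comes from configurations in which one
segment along axis 3 passes near both points. Each transverse lattice
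position $B{\bf y}$ of the origin relative to it has weight
$[1+o(1)]n_d/3$.

Bound $\langle S_0S_{\bf r}\rangle$ by the product of the probabilities
that each point is joined to the boundary of a wired cube around it.
For $|{\bf y}|>2\rho$, radius $|{\bf y}|B/4$ at the origin gives
$e^{-c|{\bf y}|B}$, whose sum over positions is negligible. For the
remaining ${\bf y}$, radius $B^{1/2}$ gives at most
$m_{\bf y}m_{{\bf y}+{\bf u}}$ for almost every ${\bf y}$, as
$B\to\infty$ and then $\eta\to0$. This is the upper bound in (\ref{G}).

For the lower bound let both points lie inside the nucleus. Since
$s<\kappa$, the portion between them, extended by $4h$, is clean with
probability $1-o(1)$. Since $s<\Sigma$, (C2) and sprinkling show that
all its windows are crossed and their paths joined, with probability
$1-o(1)$.

Around each point take a bar of side $\theta B$ and length $3h$. There
$\omega'$ dominates a free homogeneous measure with a coupling $K'>K_c$
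close to the local one, independently for the two points. By (F3), the
point is connected to distance $\theta B/4$ with probability at least
$m(K')-o(1)$. By (F2) and (B), its cluster then extends over a length
$h$ along the bar, and $\zeta$ joins it to the chain of paths, up to an
error $o(1)$. Letting $\theta,\eta\to0$ completes the proof.

Equation~(\ref{Tc}) has a simple meaning. A tube loses coherence over
the length
\begin{equation}
\label{xi}
\xi_\parallel=\exp\{[\Sigma(T)+o(1)]B^2\},
\end{equation}
and order sets in when $\xi_\parallel$ reaches the distance between
junctions, which is $1/n_d$ up to powers of $B$. In the limit
(\ref{limit}) the shift $T_c-T_0$ stays finite, whereas the estimate
(\ref{tau1}) is exponentially small in $B^2$. Geometric percolation
controls only the other boundary of the ordered region,
$\lambda=\kappa$, beyond which the dislocations are too short to meet.

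The formula becomes explicit near $T_0$ if one assumes Widom's law
$\sigma\simeq\sigma_0(K/K_c-1)^\mu$ with $\mu<2$ \cite{Wid}. With
$g=J'(0)/J(0)$, Eq.~(\ref{Sigma}) gives
$\Sigma\simeq A\sigma_0g^2\tau^{\mu-2}$, where
$A=\frac\pi4\Gamma(1+\mu)\Gamma(2-\mu)$. For large $\kappa$,
\begin{equation}
\label{log}
\tau_c\simeq\left[\frac{A\sigma_0(gB)^2}{\ln(1/n_d)}\right]^{1/(2-\mu)}.
\end{equation}
The accepted value $\mu=2\nu\approx1.26$ gives the exponent $1.35$. The
dependence on $n_d$ is logarithmic, in contrast to the power laws of
KHH and of the two--component case \cite{Ton}. Unlike (I)--(III),
Eq.~(\ref{log}) depends on this unproved scaling law.

The results have limits. We have not treated $n_d\to0$ at fixed $B$,
which would require near--critical estimates for the perfect crystal.
We do not obtain the exponents at $T_c$ itself. The dislocations are
straight, axis--parallel and kept a distance $B$ apart on distinct
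tracks. For $\lambda\ge2\kappa$ only the existence of order is proved,
since pairs of parallel dislocations may then form a network of their
own. The range of Eq.~(\ref{Tc}) is $r_d^2\ll L\ll r_d^4$ in lattice
units.

In summary, ordered nuclei on dilute dislocations do produce a PT above
$T_0$ and two lengths in the same volume. For long dislocations,
however, the nuclei can percolate well above $T_c$, and the PT is set
by thermal DWs through Eq.~(\ref{Tc}). Above $T_c$ the correlation
function contains the bulk component of range $r_c$ and a second
component of amplitude proportional to $n_d$. The latter has the width
$R$ of a nucleus but the much larger range $\xi_\parallel$, and both
its profile and its range follow from properties of the perfect
crystal.

\begin{thebibliography}{99}
\bibitem{Cow} R. A. Cowley, Phys. Scr. {\bf T66}, 24 (1996).
\bibitem{ANP} M. Altarelli, M. D. N\'u\~nez-Regueiro and M. Papoular,
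Phys. Rev. Lett. {\bf 74}, 3840 (1995).
\bibitem{WH} A. Weinrib and B. I. Halperin, Phys. Rev. B {\bf 27}, 413
(1983).
\bibitem{KHH} A. L. Korzhenevskii, K. Herrmanns and H.-O. Heuer,
Europhys. Lett. {\bf 45}, 195 (1999).
\bibitem{NS} V. M. Nabutovskii and B. Ya. Shapiro, Sov. Phys. JETP
{\bf 48}, 480 (1978).
\bibitem{DK} I. M. Dubrovskii and M. A. Krivoglaz, Sov. Phys. JETP
{\bf 50}, 512 (1979). This work is cited from memory. We claim no
priority for the heuristic balance between wall and junction densities.
\bibitem{She} S. I. Shevchenko, Sov. J. Low Temp. Phys. {\bf 13}, 61
(1987).
\bibitem{Ton} J. Toner, Phys. Rev. Lett. {\bf 100}, 035302 (2008);
arXiv:0707.3842.
\bibitem{Gos} D. Goswami, K. Dasbiswas, C.-D. Yoo and A. T. Dorsey,
arXiv:1103.0057.
\bibitem{MWT} H. Meier, M. Wallin and S. Teitel, arXiv:1211.5378.
\bibitem{MVD} A. N. Malmi-Kakkada, O. T. Valls and C. Dasgupta,
arXiv:1406.7031.
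\bibitem{BLP} J. Bricmont, J. L. Lebowitz and C.-E. Pfister, Ann. N.Y.
Acad. Sci. {\bf 337}, 214 (1980).
\bibitem{LP} J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett.
{\bf 46}, 1031 (1981).
\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez, J. Stat.
Phys. {\bf 47}, 343 (1987).
\bibitem{Gri} G. Grimmett, {\em The Random-Cluster Model} (Springer,
Berlin, 2006).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math.
{\bf 189}, 75 (2019).
\bibitem{Pis} A. Pisztora, Probab. Theory Relat. Fields {\bf 104}, 427
(1996).
\bibitem{Bod} T. Bodineau, Probab. Theory Relat. Fields {\bf 132}, 83
(2005).
\bibitem{DGR} H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math.
Phys. {\bf 374}, 891 (2020); arXiv:1808.00439. (F2) is stated in
Sec.~3.1 there.
\bibitem{Ale} K. S. Alexander, Probab. Theory Relat. Fields {\bf 110},
441 (1998).
\bibitem{PF} V. Privman and M. E. Fisher, J. Stat. Phys. {\bf 33}, 385
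(1983).
\bibitem{Bod99} T. Bodineau, Commun. Math. Phys. {\bf 207}, 197 (1999).
\bibitem{Kes} H. Kesten, Illinois J. Math. {\bf 31}, 99 (1987).
\bibitem{Wid} B. Widom, J. Chem. Phys. {\bf 43}, 3892 (1965).
\end{thebibliography}

\end{document}
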